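\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{xmpl}[thrm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ri}{ri}

\begin{document}
\title[Asymptotically small dissipation and smooth convex potentials]{On the decay of the energy in second order equations with asymptotically small dissipation and smooth convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34D05, 90C25, 65K05, 52A41}
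\keywords{Vanishing damping, averaged gradient system, Nesterov's method, convergence rate, smooth convex function}

\begin{abstract}
We study the decay of the energy along
$$\ddot x(t)+a(t)\dot x(t)+\nabla G(x(t))=0, \leqno (\cS)$$
where $G$ is convex on $\R^n$, and along Nesterov's algorithm. For $a(t)=\alpha/t$ the known decay exponent is $\min(2\alpha/3,2)$, with a transition at $\alpha=3$. We show that smoothness alone changes this picture. For bounded solutions and potentials of class $\cC^\infty$, the optimal exponent of $(\cS)$ is $\min(\alpha,2)$. We also find the optimal exponent of the algorithm for every $\alpha>0$. It equals $2$ if and only if $\alpha\ge 4/3$. Finally, Nesterov's original method has the rate $o(1/k^2)$ on every convex function of class $\cC^{n+1}$ that has a minimizer and a Lipschitz gradient. No growth condition or {\L}ojasiewicz inequality is assumed. The main tool is an approximate Euler identity, which every smooth convex coercive function satisfies at almost all energy levels.
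\end{abstract}
\maketitle

\section{Introduction}
This paper is about the rate at which solutions of
$$\ddot x(t)+a(t)\dot x(t)+\nabla G(x(t))=0 \leqno (\cS)$$
lose their energy $\cE(t)=\frac12|\dot x(t)|^2+G(x(t))-\min G$. Here $G:\R^n\to\R$ is convex and the damping $a$ tends to zero. Two examples single out dampings of size $1/t$.\\

{\em Averaged gradient system}\, The substitution $s=t^2/4$ turns
\begin{equation}\label{average}
\dot z(s)+\frac1s\int_0^s\nabla G(z(\tau))\,d\tau=0
\end{equation}
into $(\cS)$ with $a(t)=1/t$. This example led Cabot, Engler and Gadat \cite{CEG} to the general study of $(\cS)$. For $G(x)=|x|^2/2$ they showed, under mild conditions on $a$, that $\cE(t)$ is comparable to $\exp(-\int_0^ta)$. For other potentials they used the inequality
\begin{equation}\label{flat}
G(x)-\min G\le\theta\,\langle\nabla G(x),x-\bar x\rangle,\qquad \bar x\in\argmin G,
\end{equation}
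which yields at best the bound $C\exp(-\frac{1}{\theta+1/2}\int_0^ta)$. Convexity only gives $\theta=1$, so the exponent is two thirds of the linear one.\\

{\em Nesterov's method}\, Let $\nabla G$ be $L$-Lipschitz and $0<h\le1/L$. The scheme
$$y_k=x_k+\beta_k(x_k-x_{k-1}),\qquad x_{k+1}=y_k-h\nabla G(y_k),\qquad k\ge1, \leqno (\cN)$$
with $k(1-\beta_k)\to\alpha$, is a discrete version of $(\cS)$ with $a(t)=\alpha/t$ \cite{SBC}. Nesterov's original method \cite{Nes} corresponds to $\alpha=3$ and has the rate $O(1/k^2)$.

For the standard choices of $\beta_k$, the equation and the algorithm obey parallel bounds. The rate is $o(t^{-2})$ when $\alpha>3$ \cite{AP,May}, and $O(t^{-2\alpha/3})$ when $\alpha\le3$ \cite{ACR,AAD20}. In continuous time the second bound is attained by $|x|$ \cite{AAD18}. Better exponents are known when \eqref{flat} holds with $\theta<1$, often together with a growth condition \cite{SBC,ADR,AADR}. For $\alpha=3$, trajectories and iterates converge \cite{JR,BFN}, and Ryu \cite{Ryu} has found a $\cC^1$ potential with $G(x(t))-\min G\ge c/(t^2\log t)$. For $\alpha<3$, Morteza \cite{Mor} has shown that trajectories may be unbounded.\\

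We ask what the rates are when $G$ is smooth and nothing else is known about its geometry. Smoothness does not imply \eqref{flat} for any $\theta<1$ (Example \ref{ex}), so the improved rates above do not apply. We obtain three answers.

First, let $G$ be of class $\cC^\infty$. We show that the rate of the linear oscillator is then universal, up to the barrier $t^{-2}$. For $a(t)=\alpha/t$, every bounded solution satisfies
$$\cE(t)=O(t^{-\rho})\quad\text{for all }\rho<\min(\alpha,2).$$
Theorem \ref{th.ode} covers all non increasing dampings with $a(t)=O(1/t)$ and $\int_0^\infty a=\infty$.

Second, the algorithm does better than the equation. For $G$ of class $\cC^\infty$, bounded iterates satisfy $G(x_k)-\min G=O(k^{-\rho})$ for all $\rho<\rho_*(\alpha)$, where
\begin{equation}\label{rho}
\rho_*(\alpha)=\min\Big\{2,\ \inf_{p=6,8,10,\dots}\max\Big(\frac{p}{p-2},\frac{2\alpha p}{p+2}\Big)\Big\}
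\end{equation}
(Theorem \ref{th.alg}). Thus $\rho_*=2$ exactly when $\alpha\ge4/3$, and $\rho_*=3\alpha/2$ for $1\le\alpha\le4/3$. Below $\alpha=1$ the graph is a staircase with infinitely many steps, which reaches $1$ at $\alpha=1/2$. Neither $\min(\alpha,2)$ nor $\rho_*(\alpha)$ can be increased, and the second result is false in every class $\cC^r$ with $r$ finite.

Third, at $\alpha=3$ the rates are $o(t^{-2})$ and $o(k^{-2})$ as soon as $G$ is of class $\cC^{n+1}$ (Theorem \ref{th.crit}).

The proofs rest on a splitting of $\R^n$. In the directions where $G$ vanishes to finite order, it resembles a weighted homogeneous polynomial, as in Schulz's work on convex hypersurfaces of finite type \cite{Sch}. In the remaining, flat, directions $G$ may be very irregular across scales. But in those directions the sublevel sets lose volume more slowly than any power of the level, so at almost all levels they barely move. At such levels we can replace $\theta(x-\bar x)$ in \eqref{flat} by an anisotropic affine vector field that depends on the level. We then apply the multiplier method of \cite{CEG} one level at a time.

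We do not treat the endpoint values of $\rho$ in the first two results, nor the least smoothness needed in the third. Finite dimension is used throughout.\\

{\em Outline of the paper}\, Section \ref{s.gen} collects energy identities. Section \ref{s.geo} describes the sublevel sets of $G$. Sections \ref{s.ode}, \ref{s.alg} and \ref{s.crit} prove the three results in turn. The appendix shows that the exponents are optimal.

\section{General Facts}\label{s.gen}
The potential $G$ is always convex, at least of class $\cC^2$, and attains its minimum. We normalize $\min G=0$ and write $S=\argmin G$ and $B_\lambda=\{G\le\lambda\}$.

Let $x$ solve $(\cS)$, let $X$ be an affine vector field with linear part $M$, and put $H=\langle\dot x,X(x)\rangle$. Differentiation gives
\begin{equation}\label{vir}
\dot\cE=-a|\dot x|^2,\qquad \langle\nabla G(x),X(x)\rangle=\langle M\dot x,\dot x\rangle-\dot H-aH .
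\end{equation}

For $(\cN)$ we replace $G$ by $hG$, so that $h=1$ and $\nabla G$ is $1$-Lipschitz. We assume $0\le\beta_k\le1$ and set
\begin{gather*}
v_k=x_k-x_{k-1},\qquad g_k=\nabla G(y_k),\\
f_k=G(y_{k-1})-\tfrac12|g_{k-1}|^2,\qquad W_k=f_k+\tfrac12|v_k|^2 .
\end{gather*}
Then $v_{k+1}=\beta_kv_k-g_k$. The quantity $f_k$ is borrowed from the analysis of the optimized gradient method \cite{TB}.

\begin{prpstn}\label{pr.disc}
For $k\ge2$, the points $x_k$ and $y_k$ lie in $B_{W_k}$, we have $f_k\ge0$, and
\begin{align}
f_{k+1}&\le f_k+\beta_k\langle g_k,v_k\rangle-|g_k|^2,\label{fk}\\
W_{k+1}&\le W_k-\tfrac12(1-\beta_k^2)|v_k|^2-\tfrac12|g_k|^2.\label{Wk}
\end{align}
If $X$ is affine with linear part $M$ and $H_k=\langle v_k,X(x_k)\rangle$, then
\begin{equation}\label{dvir}
\langle g_k,X(y_k)\rangle=\langle Mv_{k+1},v_{k+1}\rangle+\beta_kH_k-H_{k+1}+\beta_k\langle g_k,Mv_k\rangle .
\end{equation}
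\end{prpstn}
\begin{proof}
By \cite[Theorem 2.1.5]{NesB} we have $G(x_k)\le f_k$ and
$$G(y_k)\le G(y_{k-1})+\langle g_k,y_k-y_{k-1}\rangle-\tfrac12|g_k-g_{k-1}|^2.$$
Since $y_k-y_{k-1}=\beta_kv_k-g_{k-1}$, this is \eqref{fk}. Adding $\frac12|\beta_kv_k-g_k|^2$ gives \eqref{Wk}. Hence $G(y_k)\le W_{k+1}+\frac12|g_k|^2\le W_k$. For \eqref{dvir}, write $X(y_k)=X(x_k)+\beta_kMv_k$, $g_k=\beta_kv_k-v_{k+1}$ and $X(x_k)=X(x_{k+1})-Mv_{k+1}$.
\end{proof}

\begin{rmrk}\label{re.coer}
If $G$ is coercive, all solutions of $(\cS)$ and $(\cN)$ are bounded. Conversely, given a bounded solution, take an open ball containing a minimizer and the closure of the solution (including the points $y_k$). Add to $G$ a convex coercive $\cC^\infty$ function that vanishes on this ball. The solution and all the statements above are unaffected. So when studying a bounded solution we may assume that $G$ is coercive.
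\end{rmrk}

The next lemma turns bounds on the time spent at each energy level into a rate. Let $q\in(0,1)$ and $\kappa>0$. Let $E:[T,\infty)\to\R_+$ be non increasing, and let $A$ be continuous and non decreasing with $A(t)\to\infty$. We call $[s,t]\subset[T,\infty)$ a {\em $j$-interval} if
$$q^{j+1}<E\le q^j\quad\text{and}\quad E>\exp(-\kappa A)\quad\text{on }[s,t].$$

\begin{lmm}\label{le.count}
Assume that $A(t)-A(s)$ is bounded by a constant on all $j$-intervals, and by $\kappa^{-1}\log(1/q)$ when $j$ belongs to a set of positive integers of density one. Then $E(t)\le\exp(-(\kappa-o(1))A(t))$.
\end{lmm}
\begin{proof}
We need only consider times $t$ with $E(t)>\exp(-\kappa A(t))$. Let $s$ be the infimum of the $s'\ge T$ such that this inequality holds on $[s',t]$. Either $s=T$ or $E(s)\le\exp(-\kappa A(s))$. In both cases $E(s)\le C\exp(-\kappa A(s))$.

Split $(s,t]$ according to the index $j$ with $q^{j+1}<E\le q^j$. At most $2+\log(E(s)/E(t))/\log(1/q)$ indices occur. They are $O(A(t))$, so $o(A(t))$ of them are exceptional. Summing the increments of $A$, we find
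$$\kappa(A(t)-A(s))\le\log\frac{E(s)}{E(t)}+o(A(t))\le-\kappa A(s)-\log E(t)+o(A(t)).\qedhere$$
\end{proof}

\section{Sublevel sets of a smooth convex potential}\label{s.geo}
In this section $G$ is coercive and of class $\cC^r$, with $r\ge2$. We place the origin in the relative interior $\ri S$ of $S$. Constants may depend on $G$ and $r$.

\subsection{Orders of vanishing}
For $1\le p\le r$ let
$$V_p=\{\xi\in\R^n:\ G(s\xi)=o(s^p)\text{ as }s\to0\}.$$
Since $G$ is convex and nonnegative, these sets are linear subspaces, and $\R^n=V_1\supset V_2\supset\dots\supset V_r$. If $\xi\in V_{p-1}\setminus V_p$, then $G(s\xi)\sim cs^p$ with $c>0$, and $p$ is even.

Choose orthonormal coordinates adapted to the blocks $V_{p-1}\cap V_p^\perp$ and to $V_r$. Write $x=(z,u)$ with $z\in V_r^\perp=\R^m$ and $u\in V_r=\R^d$. The coordinate $z_i$ has {\em order} $p_i=p$ if it belongs to the block $V_{p-1}\cap V_p^\perp$. We arrange $2\le p_1\le\dots\le p_m$ and put $p_i=\infty$ for $i>m$. When $G$ is of class $\cC^\infty$, we take $r$ so large that the sequence $V_p$ has become stationary and $r>p_m$. The splitting is then the same for all larger $r$. The cases $m=0$ and $d=0$ are allowed, with the convention that a point has $0$-dimensional volume $1$.

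On $\R^m$ define $D_\lambda=\diag(\lambda^{1/p_i})$ and $N(w)=\sum_iw_i^{p_i}$. Convexity bounds $G$ by its values on the coordinate axes. Hence $G(D_\lambda w,0)=O(\lambda)$ for bounded $w$, and there is $c_0>0$ such that, for small $\lambda$,
\begin{equation}\label{inner}
(D_\lambda w,0)\in B_\lambda\ \text{ if }|w|\le c_0,\qquad (0,u)\in B_\lambda\ \text{ if }|u|\le\lambda^{1/r}.
\end{equation}

For a multi-index $\nu\in\mathbb N^m$ put $[\nu]=\sum_i\nu_i/p_i$. When $[\nu]\le1$ we have $|\nu|\le r$, and we set
$$c_\nu(x)=\frac{\partial_z^\nu G(x)}{\nu!},\qquad P_x(w)=\sum_{[\nu]=1}c_\nu(x)w^\nu .$$
Then $P_x(D_sw)=sP_x(w)$ and $N(D_sw)=sN(w)$. Taylor's formula of order $r$ gives, as $\lambda\to0$ and uniformly for bounded $x$ and $w$,
\begin{equation}\label{taylor}
\lambda^{-1}G\big(x+(D_\lambda w,0)\big)=\sum_{[\nu]<1}c_\nu(x)\lambda^{[\nu]-1}w^\nu+P_x(w)+o(1).
\end{equation}
The following lemma is a version, uniform along $S$, of Schulz's normal form \cite{Sch}.

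\begin{lmm}\label{le.pos}
There is $c_1>0$ such that $P_x\ge c_1N$ for all $x$ in a neighborhood of $S$.
\end{lmm}
\begin{proof}
Let $x\in\ri S$. Then $x=(1-s)x'$ for some $x'\in S$ and $s\in(0,1)$, so $G(x+\xi)\le sG(\xi/s)$. The left side of \eqref{taylor} is therefore bounded as $\lambda\to0$, which forces $c_\nu(x)=0$ for $[\nu]<1$. Thus $P_x$ is the limit of that left side, and it is convex and nonnegative.

The zero set of $P_0$ is convex and contains $0$. Since $P_0$ is a polynomial, this set is a linear subspace. It is invariant under all $D_s$, so it is spanned by vectors lying in single blocks. For a nonzero $w$ in the block of order $p$ we have $P_0(w)=\lim_{s\to0}s^{-p}G(sw,0)>0$. Hence $P_0>0$ away from $0$.

Now fix $s\in(0,1)$ with $-\frac{s}{1-s}S\subset S$. For $x\in S$ convexity gives $G(s\xi)\le sG(x+\xi)$. So $P_x(w)\ge s^{-1}P_0(sw)$ for $x\in\ri S$, and by continuity for $x\in S$. The result follows from homogeneity and the compactness of $S\times\{N=1\}$.
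\end{proof}

\subsection{Shape of the sublevel sets}
Let $U_\lambda\subset\R^d$ be the projection of $B_\lambda$, with volume $|U_\lambda|$ and centroid $b_\lambda$. By \eqref{inner},
\begin{equation}\label{vol}
|U_\lambda|\ge c\,\lambda^{d/r}\qquad\text{for small }\lambda .
\end{equation}
We use Minkowski's classical inclusion $-(U-b)\subset d\,(U-b)$, valid for a convex body $U\subset\R^d$ with centroid $b$ \cite{BF}. It implies:
\begin{equation}\label{mink}
\text{for each }u\in U\text{ there is }u'\in U\text{ with }b=\tfrac1{n+1}u+\tfrac n{n+1}u'.
\end{equation}

\begin{lmm}\label{le.low}
Let $0<\sigma\le1$. For small $\lambda$, above each $u\in b_\lambda+(1-\sigma)(U_\lambda-b_\lambda)$ there is a point $x_u\in B_\lambda$ such that
$$|c_\nu(x_u)|\le C_\sigma\lambda^{1-[\nu]}\qquad\text{whenever }[\nu]<1.$$
\end{lmm}
\begin{proof}
Apply \eqref{mink} to the point $0\in U_\lambda$. It shows that $u=(1-s)u'$ with $u'\in U_\lambda$ and $s=\sigma/(n+1)$. Choose $x'\in B_\lambda$ above $u'$ and put $x_u=(1-s)x'$. By \eqref{inner} and convexity, $x_u+(D_\lambda w,0)\in B_\lambda$ for $|w|\le sc_0$. For small $\lambda$, the polynomial on the right of \eqref{taylor} is thus bounded by $2$ on this ball. This bounds its coefficients.
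\end{proof}

\begin{prpstn}\label{pr.graph}
For small $\lambda$ there is an affine map $\ell_\lambda:\R^d\to\R^m$ with
\begin{equation}\label{graph}
|D_\lambda^{-1}(z-\ell_\lambda(u))|\le C\qquad\text{for all }(z,u)\in B_\lambda .
\end{equation}
For $i\le m$, both the slope of the $i$-th component of $\ell_\lambda$ and $\max_{B_\lambda}|z_i|$ are at most $C\lambda^{1/p_i-1/r}$.
\end{prpstn}
\begin{proof}
Write $b=b_\lambda$ and take $x_b$ from Lemma \ref{le.low} with $\sigma=1$. This point approaches $S$ as $\lambda\to0$. Since $|w^\nu|\le N(w)^{[\nu]}$, formula \eqref{taylor} and Lemma \ref{le.pos} give, on $\{N(w)=R\}$,
$$\lambda^{-1}G\big(x_b+(D_\lambda w,0)\big)\ge c_1R-C\sum_{[\nu]<1}R^{[\nu]}-o(1).$$
For a fixed large $R$ and small $\lambda$ this exceeds $1$. The slice of $B_\lambda$ above $b$ is convex and contains $x_b$, so its width in the coordinate $z_i$ is at most $C\lambda^{1/p_i}$.

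Let $\psi_-(u)$ and $\psi_+(u)$ be the minimum and maximum of $z_i$ on the slice above $u\in U_\lambda$. The first function is convex and the second concave. Let $\ell^i$ be an affine minorant of $\psi_-$ that agrees with it at the interior point $b$. The function $\psi_+-\ell^i$ is concave, nonnegative, and at most $C\lambda^{1/p_i}$ at $b$. By \eqref{mink} it is at most $(n+1)C\lambda^{1/p_i}$ on $U_\lambda$. This proves \eqref{graph} with $\ell_\lambda=(\ell^1,\dots,\ell^m)$.

By \eqref{inner} and \eqref{graph}, $|\ell^i(u)|\le C\lambda^{1/p_i}$ for $|u|\le\lambda^{1/r}$. This bounds the slope of $\ell^i$. The bound on $z_i$ follows because the sets $U_\lambda$ are uniformly bounded.
\end{proof}

\subsection{An approximate Euler identity}
We first show that the flat directions are almost always at rest.

\begin{lmm}\label{le.static}
Let $G$ be of class $\cC^\infty$ and let $q,\eta,\sigma\in(0,1)$. For $j$ in a set of density one, the level $\lambda=q^j$ satisfies
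\begin{equation}\label{static}
U_\lambda\subset b_{\eta\lambda}+(1+\sigma)(U_{\eta\lambda}-b_{\eta\lambda}).
\end{equation}
\end{lmm}
\begin{proof}
We may assume $d\ge1$. Write $U=U_{\eta\lambda}$ and $b=b_{\eta\lambda}$, and suppose that \eqref{static} fails. Then there are $u\in U_\lambda$ and a linear form $\varphi$ with $\varphi\le1$ on $U-b$ and $\varphi(u-b)>1+\sigma$. By \eqref{mink}, $\varphi\ge-n$ on $U-b$. Put $s=\sigma/(n+3)$. The set $(1-s)u+sU$ lies in $U_\lambda$. It misses $U$, because $(1-s)(1+\sigma)-sn>1$. Hence $|U_\lambda|\ge(1+s^d)|U_{\eta\lambda}|$.

The sequence $\omega_j=\log|U_{q^j}|$ is non increasing. Since \eqref{vol} holds for arbitrarily large $r$, we have $\omega_j=o(j)$. Fix $l$ with $q^l\le\eta$. Then $\sum_{j\le J}(\omega_j-\omega_{j+l})=o(J)$. Every $j$ at which \eqref{static} fails contributes at least $\log(1+s^d)$ to this sum.
\end{proof}

\begin{thrm}\label{th.euler}
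Let $G$ be convex, coercive and of class $\cC^\infty$, and let $q,\eps\in(0,1)$. There are a constant $C$ and a set of integers $j$ of density one with the following property. For each corresponding level $\lambda=q^j$ there is an affine vector field $X$, with linear part $M$, such that for all $x\in B_\lambda$:
\begin{itemize}
\item[(i)] $\langle\nabla G(x),X(x)\rangle\ge G(x)-\eps\lambda$;
\item[(ii)] $\|M-\diag(1/p_1,\dots,1/p_n)\|\le\eps$;
\item[(iii)] $|X(x)|\le C$, and $|x_i|+|X_i(x)|\le C\lambda^{1/p_i-\eps}$ for $1\le i\le n$.
\end{itemize}
\end{thrm}
\begin{proof}
Take $r\ge1/\eps$. Let $\tau\in(0,1/2)$ be a small multiple of $\eps$, to be fixed below, and put $\sigma=\tau^2$, $\delta=\eps\tau/3$ and $R=4/c_1$. We shall choose $\eta$ small, and then $\lambda$ small and subject to \eqref{static}. Write
\begin{gather*}
b=b_{\eta\lambda},\qquad \ell=\ell_{\eta\lambda},\qquad U'=b+(1-\sigma^2)(U_{\eta\lambda}-b),\\
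F(w,u)=\lambda^{-1}G(\ell(u)+D_\lambda w,u).
\end{gather*}
The function $F$ is convex in $(w,u)$.

For $u\in U'$, let $x_u$ be given by Lemma \ref{le.low} at the level $\eta\lambda$, with $\sigma^2$ in place of $\sigma$. By \eqref{graph}, its $w$-coordinate has norm at most $C\eta^{1/p_m}$. Apply \eqref{taylor} at $x_u$ with the scale $\lambda$. The coefficients with $[\nu]<1$ are at most $C_{\sigma^2}\,\eta^{1-[\nu]}$ in absolute value. So we can fix $\eta$ such that, for all small $\lambda$,
\begin{equation}\label{approx}
|F(w,u)-P_{x_u}(w)|\le\delta\qquad\text{if }u\in U'\text{ and }N(w)\le R.
\end{equation}
In particular, for $u\in U'$ we have $F(0,u)\le\delta$, and $F(w,u)>2$ when $N(w)=R$. By convexity, $F(w,u)\le2$ then implies $N(w)<R$.

Now let $x\in B_\lambda$ have coordinates $(w,u)$, so that $F(w,u)\le1$. Put
$$w'=(1-\sigma)w,\qquad u'=b+(1-\sigma)(u-b).$$
Inclusion \eqref{static} gives $u'\in U'$. By convexity,
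$$F(w',u')\le(1-\sigma)F(w,u)+\sigma F(0,b)\le F(w,u)+\delta\le2,$$
so $N(w')<R$. Using \eqref{approx} twice and the homogeneity of $P_{x_{u'}}$, we obtain
$$F(D_{1-\tau}w',u')\le(1-\tau)F(w',u')+2\delta\le(1-\tau)F(w,u)+3\delta .$$
Let $\Theta x$ be the point with coordinates $(D_{1-\tau}w',u')$. The map $\Theta$ is affine, and we have shown that
$$G(\Theta x)\le(1-\tau)G(x)+\eps\tau\lambda\le\lambda\qquad\text{for }x\in B_\lambda .$$

Set $X(x)=(x-\Theta x)/\tau$. Convexity gives $\langle\nabla G(x),x-\Theta x\rangle\ge G(x)-G(\Theta x)$, which proves (i). Since $x$ and $\Theta x$ both lie in $B_\lambda$, assertion (iii) follows from Proposition \ref{pr.graph}. Finally, if $K$ is the linear part of $\ell$, then the linear part of $\Theta$ is
$$(z,u)\mapsto(1-\tau^2)\big(D_{1-\tau}z+(I-D_{1-\tau})Ku,\ u\big).$$
Therefore $M=\diag(1/p_i)+O(\tau+\|K\|)$, with an absolute constant. Since $r>p_m$, Proposition \ref{pr.graph} shows that $\|K\|\to0$ as $\lambda\to0$. This gives (ii) once $\tau$ is fixed small enough.
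\end{proof}

\begin{xmpl}\label{ex}
Let $\psi$ be smooth, even and convex on $\R$, with $\psi=0$ on $[-1,1]$ and $\psi'=1$ on $[2,\infty)$. Put $r_j=2^{-j^2}$ and $G(x)=\sum_{j\ge1}r_j^{\,j}\psi(x/r_j)$. This potential is convex, coercive and of class $\cC^\infty$. Yet $G(r_j)/(r_jG'(r_j))\to1$. So \eqref{flat} fails for every $\theta<1$, even near the minimizer.
\end{xmpl}

\section{Energy estimates for the differential equation}\label{s.ode}
Below, $2p/(p+2)$ means $2$ when $p=\infty$, and $2/\alpha$ means $\infty$ when $\alpha=0$.

\begin{thrm}\label{th.ode}
Let $a:\R_+\to\R_+$ be non increasing and of class $\cC^1$, with
$$\int_0^\infty a(t)\,dt=\infty,\qquad \alpha:=\limsup_{t\to\infty}t\,a(t)<\infty .$$
Let $G:\R^n\to\R$ be convex, coercive and of class $\cC^\infty$, with smallest order $p_1\ge2$. Then every solution of $(\cS)$ satisfies
$$\cE(t)=O\Big(\exp\Big(-\kappa\int_0^ta(s)\,ds\Big)\Big)\qquad\text{for all }\kappa<\min\Big(\frac{2p_1}{p_1+2},\frac2\alpha\Big).$$
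\end{thrm}
\begin{proof}
Fix such a $\kappa>0$. Put $A(t)=\int_0^ta$ and $\gamma=\frac12+\frac1{p_1}$, so that $\gamma<1/\kappa$. Choose $q$ close to $1$ and $\eps$ small, so that $0<(\gamma+2\eps)/(q-\eps)\le1/\kappa$. We check the hypotheses of Lemma \ref{le.count} for $E=\cE$ and large $T$.

Let $[s,t]$ be a $j$-interval and $\lambda=q^j$. Since $\kappa\alpha<2$, the quantity $s\sqrt\lambda\ge s\exp(-\kappa A(s)/2)$ is uniformly large when $T$ is large. Also, by \eqref{vir},
$$\int_s^ta|\dot x|^2\le(1-q)\lambda .$$

Suppose first that Theorem \ref{th.euler} provides a field $X$ at the level $\lambda$. On $[s,t]$ we have $x\in B_\lambda$, so (i), (ii) and \eqref{vir} give
$$q\lambda\le\cE\le(\gamma+\eps)|\dot x|^2+\eps\lambda-\dot H-aH,\qquad |H|\le C\sqrt\lambda .$$
Multiply by $a$ and integrate. As $a$ is monotone and $O(1/t)$, an integration by parts shows that the terms containing $H$ contribute at most $C\sqrt\lambda/s$. Dividing by $\lambda$, we get
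$$(q-\eps)(A(t)-A(s))\le(\gamma+\eps)(1-q)+\frac{C}{s\sqrt\lambda}.$$
For large $T$ the last term is at most $\eps(1-q)$. Hence $A(t)-A(s)\le\kappa^{-1}(1-q)\le\kappa^{-1}\log(1/q)$.

At any other level, use $X(x)=x$, which satisfies $\langle\nabla G,X\rangle\ge G$ by convexity. The same computation, with $3/2$ in place of $\gamma$, bounds $A(t)-A(s)$ by a constant. Lemma \ref{le.count} gives $\cE(t)\le\exp(-(\kappa-o(1))A(t))$. Since $\kappa$ ranges over an open interval, the theorem follows.
\end{proof}

We always have $2p_1/(p_1+2)\ge1$. With Remark \ref{re.coer} and a shift of time, this yields the following statement.

\begin{crllr}\label{co.ode}
Let $G:\R^n\to\R$ be convex and of class $\cC^\infty$, with $\argmin G\ne\emptyset$. If $a(t)=\alpha/t$ with $\alpha>0$, then every bounded solution of $(\cS)$ satisfies $\cE(t)=O(t^{-\rho})$ for all $\rho<\min(\alpha,2)$. In particular, bounded solutions of \eqref{average} satisfy $G(z(s))-\min G=O(s^{-1/2+\eps})$ for all $\eps>0$.
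\end{crllr}

\section{Energy estimates for the algorithm}\label{s.alg}
Inequality \eqref{Wk} contains a term $\frac12|g_k|^2$ with no counterpart in \eqref{vir}. It reflects the Hessian-driven damping that is implicit in $(\cN)$ \cite{SDJS}. We use it to discard the directions of low order.

\begin{thrm}\label{th.alg}
Let $G:\R^n\to\R$ be convex and of class $\cC^\infty$, with $L$-Lipschitz gradient and $\argmin G\ne\emptyset$. Let $0<h\le1/L$, $0\le\beta_k\le1$ and $k(1-\beta_k)\to\alpha\in(0,\infty)$. Then every bounded solution of $(\cN)$ satisfies
$$G(x_k)-\min G+|x_k-x_{k-1}|^2=O(k^{-\rho})\qquad\text{for all }\rho<\rho_*(\alpha),$$
where $\rho_*$ is defined by \eqref{rho}. In particular this holds for all $\rho<2$ if $\alpha\ge4/3$.
\end{thrm}
\begin{proof}
By Remark \ref{re.coer} we may assume that $G$ is coercive. Fix $0<\rho<\rho_*(\alpha)$ and let
$$I=\{i:\ \rho(1-2/p_i)<1\}.$$
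Since $\rho<2$, this set contains all indices of order $2$ or $4$. The other orders are even or infinite, so \eqref{rho} shows that $\rho(\frac12+\frac1{p_i})<\alpha$ for $i\notin I$. Let $\gamma$ be the maximum of $\frac12+\frac1{p_i}$ over $i\notin I$, with $\gamma=0$ if there is no such $i$. Choose $q$ close to $1$ and $\eps$ small, so that
\begin{equation}\label{choice}
0<\frac{\gamma+3\eps}{\alpha(q-2\eps)}<\frac1\rho,\qquad \rho\Big(1-\frac2{p_i}+2\eps\Big)<1\quad\text{for }i\in I .
\end{equation}

We apply Lemma \ref{le.count} with $E(t)=W_{\lfloor t\rfloor}$, $A(t)=\log t$ and $\kappa=\rho$. Let $[s,t]$ be a $j$-interval, and put $\lambda=q^j$, $l=\lfloor s\rfloor$ and $l'=\lfloor t\rfloor$. Then $\lambda>(2l)^{-\rho}$. The symbol $o(\cdot)$ below refers to $l\to\infty$, uniformly over all such intervals. Since $\frac12(1-\beta_k^2)\sim\alpha/k$, inequality \eqref{Wk} gives
\begin{equation}\label{budget}
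\sum_{l\le k<l'}\Big(\frac{\alpha-o(1)}{k}|v_k|^2+\frac12|g_k|^2\Big)\le(1-q)\lambda .
\end{equation}

Suppose that Theorem \ref{th.euler} provides a field $X$ at the level $\lambda$. Define an affine field $Y$ by
$$Y_i(x)=-x_i/2\quad\text{for }i\in I,\qquad Y_i(x)=X_i(x)\quad\text{for }i\notin I .$$
By (ii), its linear part $M'$ satisfies $\frac12|\xi|^2+\langle M'\xi,\xi\rangle\le(\gamma+\eps)|\xi|^2$. By (iii) and \eqref{choice}, on $B_\lambda$ we have
$$\lambda^{-1}|X-Y|^2\le C\sum_{i\in I}\lambda^{2/p_i-1-2\eps}=o(l).$$
Let $l\le k<l'$. Since $y_k\in B_\lambda$, assertion (i) and Young's inequality yield
$$G(y_k)\le\langle g_k,Y(y_k)\rangle+2\eps\lambda+o(l)|g_k|^2 .$$
Moreover $q\lambda<W_{k+1}\le G(y_k)+\frac12|v_{k+1}|^2$ and $|v_{k+1}|\le|v_k|+|g_k|$. We insert \eqref{dvir} for the field $Y$ and use Young's inequality again:
$$(q-2\eps)\lambda\le(\gamma+2\eps)|v_k|^2+o(l)|g_k|^2+\beta_kH_k-H_{k+1}.$$

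Divide by $k$ and sum over $l\le k<l'$. We have $|H_k|\le C\sqrt\lambda$ for $l\le k\le l'$, and $1-\beta_k=O(1/k)$. So summation by parts bounds the terms containing $H$ by $C\sqrt\lambda/l$. This is $o(\lambda)$ because $\rho<2$. The other terms are controlled by \eqref{budget}. We obtain
$$(q-2\eps)\sum_{l\le k<l'}\frac1k\le\frac{\gamma+2\eps}{\alpha}(1-q)+o(1).$$
Since $\log(t/s)\le\sum_{l\le k<l'}1/k+1/l$, it follows from \eqref{choice} that $\log(t/s)\le\rho^{-1}\log(1/q)$ when $T$ is large.

At any other level, the same computation with $X(x)=Y(x)=x$ bounds $\log(t/s)$ by a constant. Lemma \ref{le.count} gives $W_k\le k^{-\rho+o(1)}$. As $\rho<\rho_*(\alpha)$ was arbitrary, the proof is complete.
\end{proof}

\section{The critical case $\alpha=3$}\label{s.crit}
By {\em Nesterov's method} we mean $(\cN)$ with $x_1=x_0-h\nabla G(x_0)$ and $\beta_k=(\tau_{k-1}-1)/\tau_k$, where $\tau_0=1$ and
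$$\tau_k=\tfrac12\Big(1+\sqrt{1+4\tau_{k-1}^2}\Big)\qquad\text{or}\qquad\tau_k=\tfrac12(k+2).$$
In both cases $\tau_k^2-\tau_k\le\tau_{k-1}^2$, $\tau_k\sim k/2$ and $k(1-\beta_k)\to3$.

\begin{thrm}\label{th.crit}
Let $G:\R^n\to\R$ be convex and of class $\cC^{n+1}$, with $\argmin G\ne\emptyset$.

\noindent{\rm(a)} If $a(t)=3/t$, every solution of $(\cS)$ with $\dot x(0)=0$ satisfies $\cE(t)=o(t^{-2})$.

\noindent{\rm(b)} If $\nabla G$ is $L$-Lipschitz and $0<h\le1/L$, Nesterov's method satisfies
$$G(x_k)-\min G+|x_k-x_{k-1}|^2=o(k^{-2}).$$
\end{thrm}

We use the theorem of Jang and Ryu \cite{JR} (see also \cite{BFN}): in case (a) the trajectory $x(t)$, and in case (b) both $x_k$ and $y_k$, converge to a minimizer $\bar x$. Put
$$\Delta(x)=\langle\nabla G(x),x-\bar x\rangle-G(x)\ge0 .$$
If the rate were exactly $t^{-2}$, the solution would see $G$ as homogeneous of degree one at all small levels. The next proposition, proved after the theorem, rules this out.

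\begin{prpstn}\label{pr.cone}
Let $G$ be convex, coercive and of class $\cC^{n+1}$, and let $\bar x\in S$ and $c>0$. There is no family of probability measures $\mu_\lambda$ on $B_\lambda$, defined for all small $\lambda$, such that as $\lambda\to0$
\begin{equation}\label{three}
\int G\,d\mu_\lambda\ge c\lambda,\qquad\int\Delta\,d\mu_\lambda=o(\lambda),\qquad\Big|\int\nabla G\,d\mu_\lambda\Big|=o(\lambda).
\end{equation}
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{th.crit}]
By Remark \ref{re.coer} we may assume that $G$ is coercive. Fix a smooth $\chi\ge0$ with support in $(1,2)$ and integral $1$.

(a) The function $\cL(t)=t^2G(x)+\frac12|2(x-\bar x)+t\dot x|^2$ of \cite{SBC} satisfies $\dot\cL=-2t\Delta(x)$. Hence $\int^\infty t\Delta(x)\,dt<\infty$, the vector $t\dot x$ is bounded, and $\cL$ has a limit $\Lambda$. Since $x(t)\to\bar x$, also $t^2\cE(t)\to\Lambda$. Suppose that $\Lambda>0$.

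For $\lambda=2\Lambda/T^2$, let $\mu_\lambda$ be the image under $x$ of the measure $\chi_T(t)\,dt$, where $\chi_T(t)=T^{-1}\chi(t/T)$. For large $T$ it is carried by $B_\lambda$, and the second condition in \eqref{three} holds. The third follows from
$$\int\nabla G\,d\mu_\lambda=-\int\big(\chi_T''-(3\chi_T/t)'\big)(x-\bar x)\,dt=o(T^{-2}).$$
Next apply \eqref{vir} with $X(x)=x-\bar x$, for which $H=o(1/t)$. It gives $\int\chi_T|\dot x|^2dt=\int G\,d\mu_\lambda+o(T^{-2})$. Therefore
$$\frac32\int G\,d\mu_\lambda=\int\chi_T\,\cE\,dt+o(T^{-2})\ge\frac{\Lambda-o(1)}{4T^2}.$$
This is the first condition in \eqref{three}, and we contradict Proposition \ref{pr.cone}.

(b) Put $\xi_k=x_k+(\tau_{k-1}-1)v_k$. Then $\xi_k=y_k+(\tau_k-1)\beta_kv_k$ and $\xi_{k+1}=\xi_k-\tau_kg_k$. Multiply \eqref{fk} by $\tau_k^2-\tau_k$, and add $\tau_k$ times the identity
$$f_{k+1}=\langle g_k,y_k-\bar x\rangle-\Delta(y_k)-\tfrac12|g_k|^2.$$
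For $\cL_k=\tau_{k-1}^2f_k+\frac12|\xi_k-\bar x|^2$ this gives
$$\cL_{k+1}\le\cL_k-\tau_k\Delta(y_k)-\tfrac12\tau_k(\tau_k-1)|g_k|^2 .$$
Hence $\sum k\Delta(y_k)<\infty$, $g_k=o(1/k)$ and $v_k=O(1/k)$. Since $x_k\to\bar x$, the sequence $k^2W_k$ has a limit $\Lambda$. Suppose that $\Lambda>0$.

For $\lambda=2\Lambda/T^2$ let $\mu_\lambda=\sum_k\chi_k\delta_{y_k}$, where $\chi_k=\chi(k/T)/\sum_i\chi(i/T)$. Again $\mu_\lambda$ is carried by $B_\lambda$, and the second condition in \eqref{three} holds. We have
$$g_k=v_k-v_{k+1}-\frac3kv_k+o(k^{-2}).$$
Summing by parts, $\sum\chi_kg_k$ becomes a sum of $O(T)$ terms of size $O(T^{-3})|x_k-\bar x|$, plus $o(T^{-2})$. This proves the third condition. Finally, \eqref{dvir} with $X(x)=x-\bar x$, for which $H_k=o(1/k)$, gives
$$\sum\chi_k|v_{k+1}|^2=\int G\,d\mu_\lambda+o(T^{-2}).$$
Since $W_{k+1}\le G(y_k)+\frac12|v_{k+1}|^2$, the first condition follows as in (a). This contradiction shows that $\Lambda=0$.
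\end{proof}

\begin{proof}[Proof of Proposition \ref{pr.cone}]
Suppose that the measures exist. We use Section \ref{s.geo} with $r=n+1$, and the seminorm
$$\|\xi\|_\lambda=\lambda^{-1}\int|\langle\nabla G,\xi\rangle|\,d\mu_\lambda .$$
Convexity gives $\langle\nabla G(x),x'-\bar x\rangle\le G(x')+\Delta(x)$. Writing $|s|=2s_+-s$ and using \eqref{three}, we obtain, uniformly for bounded $x'$,
\begin{equation}\label{semi}
\|x'-\bar x\|_\lambda\le2G(x')/\lambda+o(1).
\end{equation}

Choose $x^1,\dots,x^n\in B_\lambda$ maximizing $|\det(x^1-\bar x,\dots,x^n-\bar x)|$. By Cramer's rule, each vector $x-\bar x$ with $x\in B_\lambda$ is a combination of the $x^i-\bar x$ with coefficients in $[-1,1]$. Therefore
$$c\le\lambda^{-1}\int\langle\nabla G(x),x-\bar x\rangle\,d\mu_\lambda\le\sum_i\|x^i-\bar x\|_\lambda .$$
By the Hahn--Banach theorem, there are a linear form $\varphi_\lambda$ and a point $x^*\in B_\lambda$ such that $|\varphi_\lambda|\le\|\cdot\|_\lambda$ and $\varphi_\lambda(x^*-\bar x)\ge c/n$.

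This form asymptotically ignores the directions of finite order. Indeed, fix $\eta\in(0,1)$. For $|w|\le c_0$, the points $0$ and $(D_{\eta\lambda}w,0)$ lie in $B_{\eta\lambda}$, so \eqref{semi} gives $|\varphi_\lambda(D_{\eta\lambda}w,0)|\le2\eta+o(1)$. All orders are at least $2$, so $\|D_\eta^{-1}\|\le\eta^{-1/2}$. Thus
$$\limsup_{\lambda\to0}\ \sup_{|w|\le1}|\varphi_\lambda(D_\lambda w,0)|\le2\eta^{1/2}/c_0 ,$$
and this upper limit is zero because $\eta$ is arbitrary.

Define the affine function $\psi(u)=\varphi_\lambda((\ell_\lambda(u),u)-\bar x)$. By \eqref{graph} and the last step, $\psi(u)=\varphi_\lambda(x-\bar x)+o(1)$ uniformly for $x=(z,u)\in B_\lambda$. Fix $\eta<\min(1,c/(12n))$. For small $\lambda$, we have $|\psi|\le3\eta$ on $U_{\eta\lambda}$ by \eqref{semi}, while $\psi(u^*)\ge c/(2n)$ at the projection $u^*\in U_\lambda$ of $x^*$. This is already impossible if $d=0$.

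If $d\ge1$, let $\Sigma$ be the largest $(d-1)$-dimensional volume of a section of $U_{\eta\lambda}$ by a level set of $\psi$. The set $U_\lambda$ contains the cone with apex $u^*$ over that section. So
$$|U_{\eta\lambda}|\le\frac{6\eta\,\Sigma}{|\nabla\psi|},\qquad|U_\lambda|\ge\frac{c\,\Sigma}{4nd\,|\nabla\psi|}.$$
Hence $|U_{\eta\lambda}|\le C\eta\,|U_\lambda|$ for all small $\lambda$, with $C$ independent of $\eta$. Iterating and comparing with \eqref{vol}, we find $\eta^{d/r}\le C\eta$. Since $d<r$, this is false for small $\eta$.
\end{proof}

\appendix
\section{Special cases and optimality}
Consider first $(\cS)$ on $\R$ with $a(t)=\alpha/t$. For $G(x)=x^2/2$, the energy of every nonzero solution is comparable to $t^{-\alpha}$ \cite[Section 3.3]{CEG}. Now let $\alpha>1$, let $p$ be a large even integer, and put $\gamma=2/(p-2)$. Then $x(t)=t^{-\gamma}$ solves $(\cS)$ for the convex potential $G(x)=\gamma(\alpha-1-\gamma)x^p/p$. Its energy is of order $t^{-2p/(p-2)}$. So the exponent $\min(\alpha,2)$ in Corollary \ref{co.ode} cannot be increased.

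For the algorithm we use an area argument.

\begin{prpstn}\label{pr.sharp}
Let $p>2$ be real. Let $G:\R\to\R$ be convex and of class $\cC^2$, with $h\sup G''<1$ and $G(x)=c|x|^p$ near $0$, where $c>0$. Let $0<\beta_k\le1$ and $k(1-\beta_k)\to\alpha>0$. Assume that either
$$\text{\rm(i)}\ \ \max\Big(\frac p{p-2},\frac{2\alpha p}{p+2}\Big)<\rho<2,\qquad\text{or}\qquad\text{\rm(ii)}\ \ \alpha>1\ \text{ and }\ \rho>\frac{2p}{p-2}.$$
Then the set of $(x_0,x_1)$ for which $G(x_k)=O(k^{-\rho})$ has measure zero.
\end{prpstn}
\begin{proof}
Take $h=1$. It suffices to treat the compact set $Z$ of data for which $|x_k|\le C_0(k+1)^{-\rho/p}$ for all $k$, with $C_0$ fixed. Uniformly on $Z$ we have $|g_k|\le Ck^{-\rho(p-1)/p}$ and $G''(y_k)\le Ck^{-\rho(p-2)/p}$. Each step $(x_{k-1},x_k)\mapsto(x_k,x_{k+1})$ is a diffeomorphism with Jacobian $\beta_k(1-G''(y_k))$. Let $Z_k$ be the set of pairs $(x_{k-1},x_k)$ issued from $Z$.

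(i) The bound on $G''(y_k)$ is summable, so $|Z_k|\ge k^{-\alpha-o(1)}|Z|$. Put $l=\lceil k^{\rho/2-\rho/p}\rceil=o(k)$. For large $k$, products of up to $l$ consecutive factors $\beta_i$ with $i\ge k$ are at least $1/2$. The relation $v_{i+1}=\beta_iv_i-g_i$ then gives
$$|x_{k+l}-x_k|\ge\tfrac12l\,|v_k|-Cl^2k^{-\rho(p-1)/p}.$$
Hence $|v_k|\le Ck^{-\rho/2}$, and $|Z_k|\le Ck^{-\rho(1/2+1/p)}$. As $\rho(\frac12+\frac1p)>\alpha$, we get $|Z|=0$.

(ii) Let $\delta_k$ be the difference of two solutions issued from $Z$. It tends to zero and satisfies
$$|\delta_{k+1}-\delta_k|\le\beta_k|\delta_k-\delta_{k-1}|+\gamma_k\max(|\delta_k|,|\delta_{k-1}|),\qquad\gamma_k=Ck^{-\rho(p-2)/p}.$$
Here $\sum k\gamma_k<\infty$. Since $\alpha>1$, we also have $\sum_{k\ge i}\prod_{i<l\le k}\beta_l\le Ci$. Therefore, if $K$ is large enough (independently of the two solutions) and $\delta_K=\delta_{K-1}$, then
$$\sup_{k\ge K}|\delta_k|\le\sum_{k\ge K}|\delta_{k+1}-\delta_k|\le\tfrac12\sup_{k\ge K}|\delta_k| ,$$
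which forces $\delta_K=0$. Thus $Z_K$ meets each line $x_K-x_{K-1}=\text{const}$ at most once. By Fubini's theorem $|Z_K|=0$, and so $|Z|=0$.
\end{proof}

For even $p$ the potential can be taken of class $\cC^\infty$. Case (i) then shows that $\rho_*(\alpha)$ is optimal for $\alpha<4/3$. Case (ii), with $p$ large, does the same for $\alpha\ge4/3$.

Finally, take $p\ge5$ odd and $\alpha=\frac{p+2}{2(p-2)}$. Both terms of the maximum in (i) equal $p/(p-2)$, which is strictly less than $\rho_*(\alpha)$. The potential can be taken of class $\cC^{p-1}$. So Theorem \ref{th.alg} becomes false if $\cC^\infty$ is replaced by $\cC^r$, for any finite $r$.

\begin{thebibliography}{99}
\bibitem{AAD18} V. Apidopoulos, J.-F. Aujol, C. Dossal, The differential inclusion modeling FISTA algorithm and optimality of convergence rate in the case $b\le3$, SIAM J. Optim. 28 (2018).
\bibitem{AAD20} V. Apidopoulos, J.-F. Aujol, C. Dossal, Convergence rate of inertial forward-backward algorithm beyond Nesterov's rule, Math. Program. 180 (2020).
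\bibitem{AADR} V. Apidopoulos, J.-F. Aujol, C. Dossal, A. Rondepierre, Convergence rates of an inertial gradient descent algorithm under growth and flatness conditions, Math. Program. 187 (2021).
\bibitem{ACR} H. Attouch, Z. Chbani, H. Riahi, Rate of convergence of the Nesterov accelerated gradient method in the subcritical case $\alpha\le3$, ESAIM Control Optim. Calc. Var. 25 (2019).
\bibitem{AP} H. Attouch, J. Peypouquet, The rate of convergence of Nesterov's accelerated forward-backward method is actually faster than $1/k^2$, SIAM J. Optim. 26 (2016).
\bibitem{ADR} J.-F. Aujol, C. Dossal, A. Rondepierre, Optimal convergence rates for Nesterov acceleration, SIAM J. Optim. 29 (2019).
\bibitem{BF} T. Bonnesen, W. Fenchel, Theorie der konvexen K\"orper, Springer, 1934.
\bibitem{BFN} R. I. Bo\c{t}, J. Fadili, D.-K. Nguyen, The iterates of Nesterov's accelerated algorithm converge in the critical regimes, arXiv:2510.22715.
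\bibitem{CEG} A. Cabot, H. Engler, S. Gadat, On the long time behavior of second order differential equations with asymptotically small dissipation, Trans. Amer. Math. Soc. 361 (2009), 5983--6017.
\bibitem{JR} U. Jang, E. K. Ryu, Point convergence of Nesterov's accelerated gradient method: an AI-assisted proof, arXiv:2510.23513.
\bibitem{May} R. May, Asymptotic for a second-order evolution equation with convex potential and vanishing damping term, Turkish J. Math. 41 (2017).
\bibitem{Mor} P. Morteza, The sharp damping threshold for point convergence of Nesterov flow, arXiv:2612.10225.
\bibitem{Nes} Y. Nesterov, A method of solving a convex programming problem with convergence rate $O(1/k^2)$, Soviet Math. Dokl. 27 (1983), 372--376.
\bibitem{NesB} Y. Nesterov, Lectures on Convex Optimization, 2nd ed., Springer, 2018.
\bibitem{Ryu} E. K. Ryu, Nesterov flow may travel infinitely long to converge to a minimizer, arXiv:2604.06651.
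\bibitem{Sch} H. Schulz, Convex hypersurfaces of finite type and the asymptotics of their Fourier transforms, Indiana Univ. Math. J. 40 (1991).
\bibitem{SDJS} B. Shi, S. S. Du, M. I. Jordan, W. J. Su, Understanding the acceleration phenomenon via high-resolution differential equations, Math. Program. 195 (2022).
\bibitem{SBC} W. Su, S. Boyd, E. J. Cand\`es, A differential equation for modeling Nesterov's accelerated gradient method: theory and insights, J. Mach. Learn. Res. 17 (2016).
\bibitem{TB} A. Taylor, F. Bach, Stochastic first-order methods: non-asymptotic and computer-aided analyses via potential functions, Conference on Learning Theory, 2019.
\end{thebibliography}
\end{document}
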